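\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\uF}{\underline{\mathcal F}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cyc}{\langle c\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Sing}{\operatorname{Sing}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defin}[teo]{Definition}
\newtheorem*{thI}{Theorem I}
\newtheorem*{thII}{Theorem II}
\newtheorem*{thmark}{Marking Theorem}
\newtheorem*{thsep}{Strong Separatrix Theorem}
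\newtheorem*{thrig}{Rigidity Theorem}

\begin{document}
\title[Classification of foliation germs by monodromy]{A short proof of the topological classification of germs of holomorphic foliations by their monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mar\'in and Mattei proved that generic non-dicritical germs of holomorphic foliations in the plane are classified topologically by their monodromy, and deduced the invariance of the projective holonomy conjectured by Cerveau and Sad. We give a short proof of both results. It uses neither the incompressibility of the leaves nor the transverse rigidity theorem for foliations. The main tool is a first integral with values in an abstract set, obtained by gluing sets along a Bass--Serre tree.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the theorem of D.~Mar\'in and J.-F.~Mattei \cite{MM12} that classifies generic germs of holomorphic foliations in $(\C^2,0)$ up to homeomorphism. Their work answered a question of D.~Cerveau and P.~Sad \cite{CeS} on the topological invariance of the projective holonomy. The case of one blow-up had been treated in \cite{Mar}.

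Throughout, $\F$ is a \emph{non-dicritical generalized curve}: it has finitely many separatrices, and its minimal reduction $\uF$ has no saddle-node. We write $S$ for the union of the separatrices and $\cE$ for the exceptional divisor, which we assume non-empty. Primes refer to a second such foliation $\F'$. All conjugations preserve the orientations of the ambient space and of the leaves.

A singular point of $\uF$ is a \emph{node} if its Camacho--Sad index is a positive real number, necessarily irrational. Cutting $\cE$ at the nodes lying in $\Sing\cE$ divides it into \emph{dynamical components}. The genericity condition is:
\begin{itemize}
\item[(G)] \emph{every dynamical component contains an irreducible component of $\cE$ whose holonomy group is not solvable.}
\end{itemize}
The \emph{Generic General Type} foliations of \cite{MM12} are those which satisfy (G) and whose reduced singularities are all linearizable or resonant.

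\medskip
\noindent\textbf{Terminology for nodes.} We follow \cite{MM12}.
\begin{itemize}
\item A separatrix is \emph{nodal} if its strict transform passes through a node.
\item At a node with linear model $x\partial_x+\lambda y\partial_y$, the invariant sets $\{a|x|^\lambda\le|y|\le b|x|^\lambda\}$, $0<a\le b$, are \emph{nodal separators}. An \emph{$\cN$-separator} consists of a nodal separator at each node in $\Sing\cE$ and a neighborhood of each nodal separatrix.
\item A conjugation is \emph{$\cN$-topological} if it sends each nodal separatrix to a nodal separatrix with the same index. It is \emph{$\cN$-transversely holomorphic} if, moreover, it is transversely holomorphic off an $\cN$-separator.
\item An \emph{$\cN$-collection of transversals} is a finite family of germs of holomorphic curves transverse to $\F$ at points of $S\setminus\{0\}$, such that each dynamical component meets a non-nodal separatrix carrying one of them.
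\end{itemize}

\begin{thI}
Suppose that $\F$ satisfies {\rm(G)} and is topologically conjugate to $\F'$. Then there is a homeomorphism $G$ between neighborhoods of $\cE$ and $\cE'$, matching the total transforms of $S$ and $S'$, with the following properties. The germs of $\uF$ at a singular point $s$ and of $\uF'$ at $G(s)$ are analytically conjugate, with equal Camacho--Sad indices along corresponding branches. For each irreducible component $D$ of $\cE$, the holonomy representations of $D$ and $G(D)$ are analytically conjugate via $G_*$.
\end{thI}

The notions in item (3) below are recalled in Section~\ref{s:mon}.

\begin{thII}
If $\F$ satisfies {\rm(G)}, the following are equivalent:
\begin{enumerate}
\item the germs $\F$ and $\F'$ are $\cN$-topologically conjugate;
\item the germs of $\uF$ along $\cE$ and of $\uF'$ along $\cE'$ are conjugate by an $\cN$-transversely holomorphic homeomorphism;
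\item the monodromies of $\F$ and $\F'$ admit a geometric $\cN$-conjugation that preserves the Camacho--Sad indices and is realizable over $\cN$-collections of transversals.
\end{enumerate}
\end{thII}

These statements contain Theorems I and II of \cite{MM12}. The proof shows that the prefix $\cN$ can be omitted in (1), as is known from the work of R.~Rosas \cite{R14,R18}, see \cite{MM14}. It also shows that the condition on the indices in (3) is automatic.

The proof in \cite{MM12} rests on two substantial theorems about foliations. One is the incompressibility of the leaves in specially constructed neighborhoods of $S$ \cite{MM08}, later extended by L.~Teyssier \cite{Tey}. The other is J.~Rebelo's transverse rigidity theorem \cite{Reb}, in a version allowing nodes. The conjugation is then built by extending realizations of a morphism of pro-spaces from piece to piece. The later treatments \cite{MM14,MMS20,MMS24}, which also cover dicritical foliations, follow the same plan. A different approach to the invariance of the holonomy, under other hypotheses, is in \cite{R14}.

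We use neither of those two theorems. From the first we need only the consequence that, in the universal covering of the complement of $S$, a leaf close to $S$ meets a lifted transversal at most once. This is the same as having an equivariant first integral that is injective on transversals. If its values may lie in an arbitrary set, such a first integral can be built by amalgamation, without controlling the shape of any neighborhood (Section~\ref{s:sep}). The conjugation is then the solution $\Phi$ of an equation $I'\circ\wt\Phi=I$ between two first integrals. On each transversal the solution is unique, which gives the compatibility conditions. We first solve the equation by homeomorphisms, so that rigidity is needed only for groups of germs in one variable.

Besides classical local results recalled in Section~\ref{s:prel}, we use the three theorems below. The first concerns curves only, and it already enters the formulation of (3). Call \emph{excellent} a homeomorphism between neighborhoods of $\cE$ and $\cE'$ that matches the total transforms of $S$ and $S'$ and is holomorphic near their singular points.

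\begin{thmark}[{\cite[Theorem A]{MM11}}]
Let $g$ be a germ of homeomorphism of $(\C^2,0)$ with $g(S)=S'$, preserving the orientations of $\C^2$ and of the curves. There is an excellent homeomorphism between the minimal resolutions which induces, up to an inner automorphism, the same isomorphism as $g$ between the local fundamental groups of the complements of $S$ and $S'$.
\end{thmark}

\begin{thsep}[{\cite[Corollary 4.1]{ORV10}}]
Every dynamical component meets the strict transform of a non-nodal separatrix.
\end{thsep}

\begin{thrig}[Shcherbakov, Nakai \cite{Nak}]
A germ of homeomorphism that conjugates two finitely generated non-solvable subgroups of $\mathrm{Diff}(\C,0)$ is holomorphic or antiholomorphic.
\end{thrig}

Several ideas are borrowed. Working in the universal covering, and isolating the above property of transversals, are due to Mar\'in and Mattei \cite{MM08,MM12}. So are the interpolation at nodes and the use of Dehn twists in Section~\ref{s:glue}. Extended holonomy comes from \cite{ORV08}. Crossing a singular point by a real flow goes back to \cite{MaMo}, and transverse holomorphy is carried across such points in \cite{Reb}. The gluing of sets along a tree is a form of the usual normal form argument for amalgams \cite{Ser}.

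\section{Preliminary notions}\label{s:prel}

\subsection{Pieces}
Fix a closed Milnor ball $\mathbb B$ for $S$. Let $E:\cB\to\mathbb B$ be the reduction of $\F$ and put $\cD=E^{-1}(S)$. By \cite{CLS}, $E$ is the minimal resolution of $S$, and a topological conjugation sends $S$ to $S'$. The singular points of $\uF$ are those of $\cD$. We identify $\cB\setminus\cD$ with $\mathbb B\setminus S$, and denote by $q$ its universal covering and by $\Gamma$ the deck group. For $A\subset\cB$ we put $A^*=A\setminus\cD$ and $\wt A=q^{-1}(A^*)$. In a covering, \emph{near infinity} means over a small neighborhood of $\cD$.

Around the singular points $s$ choose disjoint closed unit bidiscs $K_s$ in which $\cD=\{xy=0\}$ and $\uF$ is given by
\begin{equation}\label{e:nf}
x\partial_x+\lambda\,(1+a(x,y))\,y\partial_y,\qquad a(0,0)=0,
\end{equation}
with $|a|$ small. Here $\lambda\notin\mathbb Q_{\ge0}$ is the Camacho--Sad index along $\{y=0\}$. When $\lambda\notin\R_{<0}$ we take $a=0$, by Poincar\'e's theorem.

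For an irreducible component $D$ of $\cD$, let $D^\circ$ be the compact planar surface left after removing the interiors of the bidiscs. Let $N_D\to D^\circ$ be a smooth tubular neighborhood that extends the coordinate fibrations and whose fibers over $\cD\cap\partial\cB$ lie in $\partial\cB$. The boundary components of the surfaces $D^\circ$ are the \emph{circles} of $\cD$. The solid torus $Y_C$ over a circle $C$ is a \emph{side}, and $\wh Y_C$ is the universal covering of $Y_C^*$. The foliation cuts $Y_C$ along curves transverse to the fibers, which we also call leaves. A leaf of $\wh Y_C$ meets each fiber at most once.

\subsection{Transversals and first integrals}
A \emph{transversal} $T$ is a germ of smooth disc transverse to $\cD$ at a regular point. It inherits a complex structure from $\uF$. A meridian of $T$ has infinite order in $\Gamma$, since an equation of $S$ has non-zero winding number along it. Hence the components of $\wt T$ are half-planes $\{\Re w<r\}$, where $w$ is the logarithm of a coordinate on $T$. We call them \emph{lifted transversals}.

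The components of $\wt T$ correspond to those of $\wt U$, for a small ball $U$ around the base point. They form the fibers of a covering $\cC\to\cD\setminus\Sing\cD$, on each fiber of which $\Gamma$ acts transitively. We write $T_\xi$ for the lifted transversal given by $\xi\in\cC$. Its stabilizer is generated by the positive meridian $c_\xi:w\mapsto w+2\pi i$, and $c_\xi\in\Gamma$ is constant on each connected component of $\cC$. Following the leaves along a path in $\cC$ gives a biholomorphic germ at infinity between lifted transversals, which we call \emph{transport}.

A \emph{first integral} is a map from a covering of $V^*$ to a set, constant on the leaves, where $V$ is a neighborhood of the part of $\cD$ under consideration. No continuity is required, and $V$ may be shrunk at will. First integrals are invariant under transport.

Let $H$ be a lifted fiber in the universal covering of $N_D^*$. For $\gamma\in\pi_1(N_D^*)$, the \emph{extended holonomy} $\rho_\gamma$ is the germ at infinity of $H$ obtained by applying $\gamma$ and then transporting $\gamma H$ back to $H$. The map $\gamma\mapsto\rho_\gamma$ is a homomorphism, and $\rho_c=c$ for the meridian $c$. An equivariant first integral satisfies
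\begin{equation}\label{e:eq}
I\circ\rho_\gamma=\gamma\circ I\quad\text{on $H$, near infinity.}
\end{equation}
Conversely, a map on $H$ that satisfies \eqref{e:eq} for a set of generators extends uniquely, by transport, to an equivariant first integral near the compact surface $D^\circ$.

\subsection{Corners}
On the universal covering $\wh K$ of $K_s^*$ we use $z=\log x$ and $w=\log y$. The deck group $P=\Z^2$ is generated by the two translations by $2\pi i$. The sides are $Y_1=\{|x|=1\}$ and $Y_2=\{|y|=1\}$. Their leaves are oriented by $\Im z$ and $\Im w$ respectively. Integrating \eqref{e:nf} shows that the extended holonomy of $z\mapsto z+2\pi i$ on $\{z=0\}$ is
\begin{equation}\label{e:rho}
\rho(w)=w-2\pi i\lambda+o(1)\qquad(\Re w\to-\infty).
\end{equation}

\begin{lema}\label{l:dulac}
If $s$ is not a node, $K_s^*$ is swept out by arcs that lie in leaves and join $Y_1^*$ to $Y_2^*$. An arc is close to $\cD$ as soon as one of its points is. Exchanging endpoints defines a $P$-equivariant, transversely holomorphic homeomorphism $\delta:\wh Y_1\to\wh Y_2$, which sends leaves to leaves and reverses their orientation.
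\end{lema}

\begin{proof}
As $\lambda\notin\R_{\ge0}$ and $|a|$ is small, there is $\theta\in\C$ with $\Re\theta>0>\Re(\theta\lambda(1+a))$ on $K_s$. Take the real orbits of $\theta$ times the field \eqref{e:nf}. In the quadrant with coordinates $(\Re z,\Re w)$ their slopes lie between two negative constants, which gives the first two assertions. The leaves of both sides are oriented as boundaries of the leaves of $K_s$. Since $\delta$ exchanges the two ends of a strip swept out by arcs, it reverses this orientation.
\end{proof}

\begin{teo}[Mattei--Moussu \cite{MaMo}]\label{t:MM}
Consider two foliations \eqref{e:nf} with the same $\lambda$. A germ of biholomorphism of $(\{x=1\},0)$ conjugating the holonomies of $\{y=0\}$ extends to a biholomorphic conjugation $(x,y)\mapsto(x,y\,b(x,y))$, $b\neq0$, near the disc $\{|x|\le1,\ y=0\}$.
\end{teo}

The reference treats $\lambda<0$. In the other cases the holonomy is a linear map of infinite order, so the given germ is linear and $b$ is constant.

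\section{Monodromy of a germ of foliation}\label{s:mon}

We recall the definitions of \cite[\S3]{MM12}. For an open neighborhood $U$ of $S$ in $\mathbb B$, let $\tau_U:\wt U\to\cQ_U$ be the projection onto the space of leaves of $\wt U$. The spaces $\cQ_U$ form a pro-space $\cQ$, and the action of $\Gamma$ on $\cQ$ is the \emph{monodromy} of $\F$. A morphism $h:\cQ\to\cQ'$ gives, for each $U'$, a continuous map $h_{U'}:\cQ_U\to\cQ'_{U'}$ for some $U$. These maps are required to be compatible after shrinking $U$, and are identified when they agree after shrinking $U$. In \cite{MM12} only a cofinal family of neighborhoods is used, which gives the same pro-space.

\begin{defin}\rm
A \emph{conjugation} of the monodromies is a pair of isomorphisms $\g:\Gamma\to\Gamma'$ and $h:\cQ\to\cQ'$ with $h\circ\gamma=\g(\gamma)\circ h$ for all $\gamma\in\Gamma$.
\begin{itemize}
\item It is an \emph{$\cN$-conjugation} if $h$ and $h^{-1}$ are represented by maps that send the leaves in some $\cN$-separator into an $\cN$-separator and are holomorphic, when read on transverse discs, on the other leaves.
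\item It is \emph{geometric} if $\g$ is induced by a lift of a germ of homeomorphism $(\mathbb B,S)\to(\mathbb B',S')$ preserving the orientations of the balls and of the curves.
\item It then \emph{preserves the Camacho--Sad indices} if the excellent homeomorphisms inducing $\g$ do so, at every singular point and along every branch.
\item It is \emph{realizable} over $\Sigma$ and $\Sigma'$ if some germ of homeomorphism $\psi:(\Sigma,\Sigma\cap S)\to(\Sigma',\Sigma'\cap S')$ has a lift $\wt\psi$ such that, near infinity, $\wt\psi\circ\gamma=\g(\gamma)\circ\wt\psi$ for each $\gamma\in\Gamma$ and $\tau'_{U'}\circ\wt\psi=h_{U'}\circ\tau_U$ for each $U'$.
\end{itemize}
\end{defin}

\section{Two statements implying Theorems I and II}

\begin{teo}[of separation]\label{t:sep}
There are a $\Gamma$-set $Q$, a neighborhood $V$ of $\cD$ and an equivariant first integral $\wt V\to Q$ that is injective near infinity on every lifted transversal.
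\end{teo}

\begin{teo}[of classification]\label{t:cl}
Suppose that $\F$ satisfies {\rm(G)}. Let $G$ be an excellent homeomorphism, with a lift $\wt G$ inducing $\g:\Gamma\to\Gamma'$. Let $I':\wt V'\to Q$ be given by Theorem~\ref{t:sep} for $\F'$, and let $I:\wt V\to Q$ be a first integral of $\F$ near $\cD$ with $I\circ\gamma=\g(\gamma)\circ I$ for all $\gamma\in\Gamma$.

Assume that each dynamical component meets a non-nodal separatrix carrying a transversal $T$ with the following property. There are a transversal $T'$ to a separatrix of $\F'$, a germ of homeomorphism $\psi:T\to T'$ and a lift $\wt\psi:T_\xi\to T'_\eta$ such that
\begin{equation}\label{e:start}
\wt\psi\circ c_\xi=\g(c_\xi)\circ\wt\psi,\qquad I'\circ\wt\psi=I.
\end{equation}
Then:
\begin{enumerate}[\rm(a)]
\item $G$ has the properties listed in Theorem I;
\item for any choice of Milnor balls, there is a germ of conjugation $\Phi:(\cB,\cD)\to(\cB',\cD')$ between $\uF$ and $\uF'$ that acts like $G$ on the set of components of $\cD$. It is transversely holomorphic off an $\cN$-separator, whose image is an $\cN$-separator.
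\end{enumerate}
\end{teo}

\begin{proof}[Proof of Theorems I and II]
Fix $I'$ as above. We check that a topological conjugation provides the data of Theorem~\ref{t:cl}, and that so does a realizable geometric conjugation of the monodromies. In both cases $G$ comes from the Marking Theorem, and we choose $\wt G$ so that it induces the given $\g$.

Let $\Psi$ be a topological conjugation. Take $\mathbb B$ so small that $\Psi$ maps it into the interior of $\mathbb B'$. A lift $\wt\Psi$ defines $\g$, and we put $I=I'\circ\wt\Psi$. Choose the transversals $T$ by the Strong Separatrix Theorem. Composing $\Psi|_T$ with the projection along the local leaves onto a transversal $T'$ gives $\psi$, and $\wt\Psi$ gives a lift satisfying \eqref{e:start}. This proves Theorem I and $(1)\Rightarrow(2)$. The implication $(2)\Rightarrow(1)$ follows by blowing down.

Let $(\g,h)$ be a geometric conjugation realizable over $\cN$-collections. Choose $U'$ with $\wt U'$ in the domain of $I'$. Then $I'$ factors through $\cQ'_{U'}$, and we put $I=I'\circ h_{U'}\circ\tau_U$. After shrinking $U$, the relation $I\circ\gamma=\g(\gamma)\circ I$ holds for a finite set of generators of $\Gamma$, hence for all $\gamma$. The realization gives \eqref{e:start}. This proves $(3)\Rightarrow(2)$. By (a), it also proves that every such $(\g,h)$ preserves the Camacho--Sad indices.

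Finally assume (1), and take $\Phi$ from (b). A lift $\wt\Phi$ induces a geometric $\cN$-conjugation $(\g,h)$. Choose an $\cN$-collection $\Sigma$, and holomorphic transversals $\Sigma'$ through the images of its base points. By (a), $\Sigma'$ is an $\cN$-collection. The map $\Phi|_\Sigma$, followed by the projection onto $\Sigma'$ along the local leaves, realizes $(\g,h)$. By the previous paragraph the indices are preserved, so (3) holds.
\end{proof}

\section{Peripheral structure of the separatrix curve}\label{s:per}

This section recalls the standard description of $\Gamma$ as an iterated amalgam. Choose as \emph{root} the boundary circle $C_*$ of one separatrix. For a circle $C$, let $N_C$ be the union of $Y_C$ and of the pieces $K_s$, $N_D$ that $C$ separates from $C_*$. For $C=C_*$ we take all the pieces. Put $\Gamma_C=\pi_1(N_C^*)$ and $P_C=\pi_1(Y_C^*)\simeq\Z^2$. Then $\Gamma_{C_*}=\Gamma$. Since the dual graph of $\cD$ is a tree, we can argue by induction on the number of pieces in $N_C$, with three cases.
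\begin{enumerate}[(i)]
\item $C\neq C_*$ is the boundary of a separatrix. Then $N_C=Y_C$ and $\Gamma_C=P_C$.
\item $N_C=K_s\cup N_{C_1}$, where $C$ and $C_1$ are the two circles of $K_s$. The homomorphisms $P_C\to\Gamma_C$ and $P_{C_1}\to\Gamma_{C_1}$ are then identified.
\item $N_C=N_D\cup N_{C_1}\cup\dots\cup N_{C_k}$, where $C,C_1,\dots,C_k$ bound $D^\circ$ and $k\geq0$.
\end{enumerate}

In case (iii), write $\Gamma_j=\Gamma_{C_j}$. The group $\pi_1(N_D^*)$ is the product of $\cyc$, where $c$ is the meridian of $D$, with a free group on $\gamma_1,\dots,\gamma_k$. Here $(\gamma_j,c)$ is a basis of $P_{C_j}$ and $(\gamma,c)$ is a basis of $P_C$, with $\gamma=\gamma_1\cdots\gamma_k$. By van Kampen's theorem,
\[
\Gamma_C=\Gamma_1*_{\cyc}\cdots*_{\cyc}\Gamma_k\qquad(\Gamma_C=\cyc\text{ if }k=0).
\]
The Bass--Serre tree $\mathcal T$ of this amalgam has as vertices the cosets $g\cyc$ and $g\Gamma_j$, with an edge from $g\cyc$ to each $g\Gamma_j$.

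Call $j$ \emph{trivial} if $\gamma_j\in\cyc$ in $\Gamma_j$. In that case we multiply $\gamma_j$ by a power of $c$ so that $\gamma_j=1$ in $\Gamma_j$. Let $r$ be the number of non-trivial indices. If $r\ge2$, then
\begin{equation}\label{e:word}
\gamma^n=g_1\cdots g_{nr},\qquad g_i=\gamma_{j_i},\quad n\ge1,
\end{equation}
where $j_i$ runs cyclically through the non-trivial indices. The path $\cyc$, $\Gamma_{j_1}$, $g_1\cyc$, $g_1\Gamma_{j_2}$, $g_1g_2\cyc,\dots$ does not backtrack, so it is a geodesic of $\mathcal T$.

\begin{lema}\label{l:cent}
Either $P_C\to\Gamma_C$ is surjective, or it is injective and there is a meridian $c_0\in P_C$ of a component of $\cE$ such that every element of $P_C\setminus\langle c_0\rangle$ has centralizer $P_C$ in $\Gamma_C$.
\end{lema}

\begin{proof}
Only case (iii) needs an argument. If $j$ is trivial, $P_{C_j}\to\Gamma_j$ is not injective. By induction it is surjective, so $\Gamma_j=\cyc$. Hence $\Gamma_C=\cyc$ if $r=0$. If $r=1$, then $P_C\to\Gamma_C$ is identified with $P_{C_j}\to\Gamma_j$ for the non-trivial index $j$.

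If $r\ge2$, then $D\subset\cE$, and $\gamma$ translates an axis containing the above geodesic. The element $c$ commutes with the $\gamma_j$, so it fixes this axis pointwise. Thus $P_C$ injects, and $\gamma^nc^l$ has the same axis when $n\ne0$. An element commuting with $\gamma^nc^l$ translates the axis and preserves the cyclic sequence of indices $j_i$. It therefore acts on the axis as a power of $\gamma$. It differs from that power by an element fixing the vertex $\cyc$, that is, by a power of $c$. So we may take $c_0=c$.
\end{proof}

\begin{cor}\label{c:per}
If $\xi,\eta\in\cC$ lie over separatrices and $c_\xi=c_\eta^{\pm1}$, then they lie in the same connected component of $\cC$.
\end{cor}

\begin{proof}
The meridians of the separatrices form a basis of $H_1(\mathbb B\setminus S)$. So $\xi$ and $\eta$ lie over the same separatrix, and $c_\xi=c_\eta$. Take its boundary as the root. Moving $\xi$ and $\eta$ within their components, we may assume that they lie over the same point of $C_*$. Then $\eta=g\xi$, where $g$ commutes with $c_\xi\in P_{C_*}$. A reduced equation of $S$ has winding number $1$ along $c_\xi$. Along a meridian of $\cE$ its winding number is at least the multiplicity of $S$, hence at least $2$. So $c_\xi$ is not a power of such a meridian. By Lemma~\ref{l:cent}, $g$ is in the image of $P_{C_*}$, which preserves the component of $\xi$.
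\end{proof}

\section{Proof of the Separation Theorem}\label{s:sep}

We prove the following assertion by induction on $C$. For $C=C_*$ it contains Theorem~\ref{t:sep}.

\smallskip
\emph{For every neighborhood $W$ of $C$ in $Y_C$, there are a $\Gamma_C$-set $Q$ and an equivariant first integral $I$ with values in $Q$, defined near infinity on the universal covering of $N_C^*$, such that:
\begin{enumerate}
\item[\rm(A)] $I$ is injective near infinity on every lifted transversal;
\item[\rm(B)] two points of $\wh Y_C$ near enough to infinity at which $I$ has the same value lie on one leaf of the preimage $\wh W$ of $W^*$.
\end{enumerate}}
\smallskip

In (B), $I$ is pulled back to $\wh Y_C$. Property (B) implies (A) for the fibers over $C$.

We shall also use (B) in another form. Let $H$ be a fiber of $\wh Y_C$, let $(\gamma,c)$ be a basis of $P_C$ with $c$ the meridian, and put $\rho=\rho_\gamma$. The leaf through $\gamma^nw'$, $w'\in H$, meets $\gamma^{n-i}H$ at $\gamma^{n-i}\rho^i(w')$. Also, any point near infinity reaches a translate of $H$ along its leaf in less than one turn. So the assertion is unchanged if we prescribe a half-plane $H_0\subset H$ instead of $W$ and replace (B) by:
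\begin{enumerate}
\item[(B$'$)] \emph{if $w,w'\in H$ are near enough to infinity and $I(w)=\gamma^nI(w')$ with $n\ge0$, then $\rho^i(w')\in H_0$ for $0\le i\le n$, and $\rho^n(w')=w$.}
\end{enumerate}

\subsection{Case (i)}
Take for $I$ the projection of $\wh W$ onto its space of leaves.

\subsection{Case (ii)}
Name the coordinates so that $Y_{C_1}=Y_1$ and $Y_C=Y_2$. Suppose that $s$ is not a node. Apply the induction hypothesis to the neighborhood of $C_1$ that corresponds to $W$ under $\delta$, and extend $I$ so that it is constant on the arcs of Lemma~\ref{l:dulac}. Then $\delta$ carries (B) from $C_1$ to $C$. Property (A) for the new transversals follows by transport to the two sides.

Suppose that $s$ is a node, and let $(Q_1,I_1)$ be given by induction. The leaves of $\wh K$ are the level sets of $u=w-\lambda z$, and $P$ acts on $u\in\C$ by translations. As $\lambda$ is irrational, this action is faithful. By \eqref{e:eq} and (A), $P$ then injects into $\Gamma_C$. Put $Q=Q_1\sqcup(\Gamma_C\times_P\C)$. For large $R$, define
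\[
I(z,w)=I_1(0,u)\ \text{ if }\Re u<-R,\qquad I(z,w)=[1,u]\ \text{ otherwise},
\]
and extend $I$ by equivariance. This extends $I_1$ near infinity. On $\wh Y_2$, near infinity, the second formula applies. There the level sets of $u$ are leaves on which $|x|$ is constant. This gives (B), and (A) follows.

\subsection{Case (iii)}
Keep the notation of Section~\ref{s:per}. By transport, identify with $H$ a lifted fiber over each $C_j$, and put $\rho_j=\rho_{\gamma_j}$. If $j$ is trivial, then $\rho_j=\mathrm{id}$ by \eqref{e:eq} and the induction hypothesis (A). Shrink $H_0$ so that $\rho$ is, on $H_0$, the composition of the $\rho_j$ with $j$ non-trivial. Let $(Q_j,I_j)$ be given by induction for $C_j$ and $H_0$. Choose a half-plane $H_1\subset H_0$ such that, for each $j$, the map $I_j$ is injective on $H_1\cup\rho_j(H_1)$ and $I_j\circ\rho_j=\gamma_j\circ I_j$ on $H_1$.

Define the $\Gamma_C$-set
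\[
Q=\Big((\Gamma_C\times_{\cyc}H_1)\sqcup\bigsqcup_j(\Gamma_C\times_{\Gamma_j}Q_j)\Big)\Big/\big([g,w]\sim[g,I_j(w)]\big).
\]
In other words, we place a copy $gH_1$ of $H_1$ at each vertex $g\cyc$ of $\mathcal T$ and a copy $gQ_j$ of $Q_j$ at each vertex $g\Gamma_j$, and we glue along each edge by an injective map. An equivalence class, with its elementary identifications as edges, is a connected graph. This graph maps to $\mathcal T$ locally injectively, hence injectively. Therefore:
\begin{itemize}
\item[($*$)] \emph{the set at each vertex injects into $Q$, and a point of $Q$ lying in the sets at two vertices lies in the sets at all vertices between them.}
\end{itemize}

Let $\iota:H_1\to Q$ be the inclusion. It agrees with every $I_j$, so it satisfies \eqref{e:eq} for the generators $c,\gamma_1,\dots,\gamma_k$. It thus extends to an equivariant first integral near $D^\circ$, which agrees with $I_j$ on the side over $C_j$. Together with the $I_j$ and their translates, this defines $I$. Property (A) follows from $(*)$.

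It remains to check (B$'$). If $r=0$, then $\gamma=1$ in $\Gamma_C$ and $\rho=\mathrm{id}$, so (B$'$) follows from (A). If $r=1$, it is property (B$'$) of $I_j$ for the non-trivial index $j$, because $Q_j$ injects into $Q$.

Let $r\ge2$, and suppose that $\iota(w)=\gamma^n\iota(w')$ with $w,w'\in H_1$. This point lies in the sets at the vertices $\cyc$ and $\gamma^n\cyc$. By $(*)$ and \eqref{e:word}, there are $w_i\in H_1$ with
\[
\iota(w)=g_1\cdots g_i\,\iota(w_i),\qquad w_0=w,\quad w_{nr}=w'.
\]
For $j=j_i$ this gives $I_j(w_{i-1})=\gamma_jI_j(w_i)=I_j(\rho_j(w_i))$, hence $w_{i-1}=\rho_j(w_i)$. So the points $\rho^i(w')$, $0\le i\le n$, are among the $w_l$ and lie in $H_0$, and $\rho^n(w')=w$. \qed

\section{Proof of the Classification Theorem}

\subsection{Matched components}
The lift $\wt G$ induces a $\g$-equivariant map $G_\#$ from $\cC$ to $\cC'$ near $\cE$, and hence a bijection between their connected components. Since $G$ preserves the orientations of $\cB$ and of the components of $\cD$, we have $\g(c_\xi)=c'_\eta$ whenever $\xi$ and $\eta$ lie in corresponding components.

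\begin{defin}\rm
An irreducible component $D$ of $\cD$ is \emph{matched} if, for $\xi\in\cC$ over $D$ and $\eta$ in the corresponding component of $\cC'$, there is a germ of homeomorphism $\psi:T\to T'$ of transversals with a lift $\wt\psi_{\xi\eta}:T_\xi\to T'_\eta$ such that $I'\circ\wt\psi_{\xi\eta}=I$. It is \emph{holomorphically matched} if $\psi$ is holomorphic.
\end{defin}

By transport and equivariance, these conditions do not depend on the choice of $\xi,\eta,T,T'$. Since $I'$ is injective on $T'_\eta$, \emph{the germ $\wt\psi_{\xi\eta}$ is unique}. Hence these germs commute with transport, and
\begin{equation}\label{e:uniq}
\wt\psi_{\gamma\xi,\,\g(\gamma)\eta}=\g(\gamma)\circ\wt\psi_{\xi\eta}\circ\gamma^{-1}\qquad(\gamma\in\Gamma).
\end{equation}
Taking $\gamma=c_\xi$ shows that $\wt\psi_{\xi\eta}$ commutes with translation by $2\pi i$. In particular $\psi$ preserves the orientation.

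Let $D\subset\cE$ be matched and take $\eta=G_\#\xi$. A loop $\alpha$ in $D\setminus\Sing\cD$ lifts to a path in $\cC$ from $\xi$ to some $\gamma\xi$. Its image under $G_\#$ joins $\eta$ to $\g(\gamma)\eta$. Transport $\wt\psi_{\xi\eta}$ along these two paths and use \eqref{e:uniq}. This shows that \emph{$\psi$ conjugates the holonomy of $\alpha$ to that of $G\circ\alpha$}.

The separatrices in the hypothesis of Theorem~\ref{t:cl} are matched. Indeed, \eqref{e:start} gives $\g(c_\xi)=(c'_\eta)^{\pm1}$. By Corollary~\ref{c:per}, $\eta$ lies in the component of $\cC'$ that corresponds to the component of $\xi$.

\subsection{Crossing a singular point}\label{s:cross}
Let $s\in D_1\cap D_2$ and $s'=G(s)$. Name the coordinates so that $D_1=\{y=0\}$ and $G(D_1)=\{y'=0\}$. Map $\wh K$ and $\wh K'$ onto components of $\wt K_s$ and $\wt K'_{s'}$ that correspond under $\wt G$ near $s$, and pull back $I$ and $I'$. Identify the two deck groups $P$ by means of the meridians, which is compatible with $\g$. The half-planes $\{z=\mathrm{const}\}$ and $\{z'=\mathrm{const}\}$ belong to corresponding components of $\cC$ and $\cC'$. The same holds for $w$ and $w'$.

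\begin{lema}\label{l:str}
Let $\phi:\wh Y_2\to\wh Y_2'$ be a germ at infinity of a $P$-equivariant homeomorphism that sends leaves to leaves and preserves their orientation. Put $H=\{w=0\}$ and $H'=\{w'=0\}$. There is a germ $\wt\psi:H\to H'$, lifting a germ of homeomorphism of transversals, such that $\phi(p)$ and $\wt\psi(p)$ are joined by an arc of a leaf that tends to infinity with $p$. If $\phi$ is transversely holomorphic, $\wt\psi$ is holomorphic.
\end{lema}

\begin{proof}
The leaves are parametrized by $t=\Im w$ and $t'=\Im w'$, with bounded speed. Put $Z=\{\Re z\le-R\}\subset\wh Y_2$ with $R$ large. As $\partial Z/P$ is compact, $|t'\circ\phi-t|\le A$ on $\partial Z$ for some $A$. For $p\in H$, let $L$ be the leaf of $Z$ through $p$. If $p$ is near enough to infinity, $t(L)$ contains $[-A-1,A+1]$.

We claim that $t'\circ\phi$ takes positive values on $L$. If $L$ has a last point, that point is in $\partial Z$ and has $t>A$, and the claim follows. Otherwise the forward half of $L$ is a properly embedded ray, and so is its image. Then $t'$ increases along the image and is unbounded, for otherwise the image ray would converge to a point. This proves the claim. Likewise $t'\circ\phi$ takes negative values on $L$.

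So $\phi(L)$ meets $H'$ at a point $\wt\psi(p)$, which is the only point of $H'$ on the leaf of $\phi(p)$. As $R$ is arbitrary, the arc from $\phi(p)$ to $\wt\psi(p)$ tends to infinity with $p$. Locally $\wt\psi$ is $\phi$ followed by a holonomy map. Hence it is continuous, and it is holomorphic if $\phi$ is transversely holomorphic. It commutes with the meridian, and the same construction for $\phi^{-1}$ gives its inverse.
\end{proof}

\begin{lema}\label{l:cross}
Suppose that $D_1$ is matched.
\begin{enumerate}[\rm(a)]
\item If $D_1$ is holomorphically matched, or if $s$ or $s'$ is a node, then $\lambda=\lambda'$.
\item If $s$ is not a node, then $D_2$ is matched, and holomorphically so if $D_1$ is.
\end{enumerate}
\end{lema}

\begin{proof}
For $z\in i\R$, let $\wt\psi_z$ be the matching germ between the fibers of $\wh Y_1$ and $\wh Y_1'$ over $z$. By uniqueness, $\phi_1(z,w)=(z,\wt\psi_z(w))$ is a $P$-equivariant homeomorphism germ that preserves the oriented leaves, and $I'\circ\phi_1=I$. In particular, $\wt\psi_0$ conjugates the maps $\rho$ and $\rho'$ of \eqref{e:rho}.

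(a) If $\wt\psi_0$ is holomorphic, then $\wt\psi_0(w)=w+\mathrm{const}+o(1)$, and \eqref{e:rho} gives $\lambda=\lambda'$. Now suppose that $s'$ is a node, the other case being symmetric. Then $\rho'$ is the translation by $-2\pi i\lambda'$, and it preserves the line $\ell=\{\Re w'=-R\}$. On $\ell$ the map $\wt\psi_0^{-1}-\mathrm{id}$ is periodic, hence bounded. So for $w\in\wt\psi_0^{-1}(\ell)$ we have
\[
\rho^n(w)=w-2\pi in\lambda'+O(1)\qquad(n\to\infty).
\]
This orbit stays in $\wt\psi_0^{-1}(\ell)$, where the error term of \eqref{e:rho} is arbitrarily small if $R$ is large. Dividing by $n$ gives $\lambda=\lambda'$.

(b) By (a), $s'$ is not a node. Put $\phi=\delta'\circ\phi_1\circ\delta^{-1}$. By Lemma~\ref{l:dulac}, $\phi$ satisfies the hypotheses of Lemma~\ref{l:str} and $I'\circ\phi=I$. It is transversely holomorphic if $\phi_1$ is. The germ $\wt\psi$ given by Lemma~\ref{l:str} satisfies $I'\circ\wt\psi=I$, so $D_2$ is matched as required.
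\end{proof}

Start from the matched separatrices and apply Lemma~\ref{l:cross}(b) repeatedly. This shows that every irreducible component of $\cE$ is matched. By (G), each dynamical component contains a curve $D$ with non-solvable holonomy group. The germ $\psi$ conjugates this group to the holonomy group of $G(D)$ and preserves the orientation. By the Rigidity Theorem it is holomorphic. Applying Lemma~\ref{l:cross}(b) again, starting from these curves, we find that \emph{every irreducible component of $\cE$ is holomorphically matched}.

Lemma~\ref{l:cross}(a) now gives the equality of all the Camacho--Sad indices, and Theorem~\ref{t:MM} gives the analytic conjugacy of the singularities. This proves assertion (a) of Theorem~\ref{t:cl}.

\subsection{Conjugations at the singular points}
Keep the notation of Section~\ref{s:cross}, with $D_1\subset\cE$. We construct a germ of conjugation $\Phi_s$ at $s$, with a $P$-equivariant lift $\wh\Phi_s$, such that:
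\begin{itemize}
\item[($**$)] \emph{$\Phi_s$ is biholomorphic near each punctured branch of $\cD$, and $I'\circ\wh\Phi_s=I$ near each punctured branch contained in $\cE$.}
\end{itemize}

If $s$ is not a node, let $\Phi_s$ be the extension of $\psi$ given by Theorem~\ref{t:MM}, and let $\wh\Phi_s$ be the lift extending $\wt\psi_0$. By transport, $I'\circ\wh\Phi_s=I$ near the punctured branch $D_1$. Lemma~\ref{l:dulac}, applied in a smaller bidisc, extends this identity to a neighborhood of both branches.

If $s$ is a node, put $u=w-\lambda z$. The matching germ of $D_1$ commutes with an irrational rotation, so it is linear. It therefore acts on the leaves as $u\mapsto u+k_1$ for some $k_1\in\C$. If $D_2\subset\cE$, its matching germ likewise acts as $u\mapsto u+k_2$. Otherwise put $k_2=k_1$. Choose $R>0$ and a continuous map $\kappa:\R\to\C$, equal to $k_1$ on $(-\infty,-R]$ and to $k_2$ on $[R,\infty)$, such that $t+\Re\kappa(t)$ is strictly increasing. We take $\kappa$ constant if $k_1=k_2$. Then
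\[
\wh\Phi_s(z,w)=(z,\ w+\kappa(\Re u))
\]
is a $P$-equivariant homeomorphism preserving the foliation. Since $\kappa$ is bounded and constant near $\pm\infty$, it descends to a homeomorphism germ $\Phi_s$ at $s$. This germ is linear on each side of the nodal separator $\{|\Re u|\le R\}$, maps it onto a nodal separator, and satisfies $(**)$.

\subsection{Gluing}\label{s:glue}
Let $D$ be a component of $\cE$. Both $G|_D$ and the germs $\Phi_s|_D$ preserve the orientation. So $G|_D$ is isotopic, relative to the singular points, to a homeomorphism $g:D\to G(D)$ that equals $\Phi_s$ near each $s\in D$. Lifting the isotopy deforms $G_\#$ into an equivariant map $g_\#$ over $g$, with the same effect on the components of $\cC$.

Over a small punctured disc around $s$, both $g_\#$ and $\wh\Phi_s$ give lifts of $\Phi_s|_D$ between the connected cyclic coverings determined by $\wh K$ and $\wh K'$. These two lifts differ by a deck transformation. Extend the isotopy by rotating a small disc around $s$ through a suitable number of full turns. This changes $g$ by a power of a Dehn twist, and makes the two lifts equal near $s$.

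Now shrink the bidiscs $K_s$ so that these equalities and $(**)$ hold on them, and use $\Phi_s(K_s)$ as the piece at $s'$. The map $\Phi_s$ is a diffeomorphism near the two circles of $K_s$. We may therefore choose the tubular fibrations for $\F'$ so that they extend the images under $\Phi_s$ of the fibrations of the sides.

On the fiber of $N_D$ over $m\in D^\circ$, define $\Phi$ as the germ whose lift is $\wt\psi_{\xi,\,g_\#\xi}$, where $\xi$ lies over $m$. By \eqref{e:uniq} it does not depend on $\xi$. These germs commute with transport and $D^\circ$ is compact. So they form a transversely holomorphic conjugation near $D^\circ$, covering $g$. By $(**)$ and uniqueness, it agrees with $\Phi_s$ on each side.

It remains to treat the annuli $D^\circ$ in the strict transforms of the separatrices, for arbitrary Milnor balls. Extend $\Phi_s$ from the inner circle to a homeomorphism between the corresponding annuli. Then extend it from the inner side to $N_D$ by lifting paths to the leaves. This is well defined because the annulus retracts onto its inner circle.

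The maps defined on the pieces agree on the common sides, and so do their inverses. They form a germ of conjugation $\Phi:(\cB,\cD)\to(\cB',\cD')$ which preserves the orientations. It is transversely holomorphic off the nodal separators chosen at the nodes in $\Sing\cE$. Adding neighborhoods of the nodal separatrices gives the $\cN$-separator required in (b). \qed

\begin{thebibliography}{99}
\bibitem{CLS} C.~Camacho, A.~Lins Neto, P.~Sad, \emph{Topological invariants and equidesingularization for holomorphic vector fields}, J. Differential Geom. 20 (1984), 143--174.
\bibitem{CeS} D.~Cerveau, P.~Sad, \emph{Probl\`emes de modules pour les formes diff\'erentielles singuli\`eres dans le plan complexe}, Comment. Math. Helv. 61 (1986), 222--253.
\bibitem{Mar} D.~Mar\'in, \emph{Moduli spaces of germs of holomorphic foliations in the plane}, Comment. Math. Helv. 78 (2003), 518--539.
\bibitem{MM08} D.~Mar\'in, J.-F.~Mattei, \emph{Incompressibilit\'e des feuilles de germes de feuilletages holomorphes singuliers}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008), 855--903.
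\bibitem{MM11} D.~Mar\'in, J.-F.~Mattei, \emph{Mapping class group of a plane curve germ}, Topology Appl. 158 (2011), 1271--1295.
\bibitem{MM12} D.~Mar\'in, J.-F.~Mattei, \emph{Monodromy and topological classification of germs of holomorphic foliations}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012), 405--445.
\bibitem{MM14} D.~Mar\'in, J.-F.~Mattei, \emph{Topology of singular holomorphic foliations along a compact divisor}, J. Singul. 9 (2014); arXiv:1206.2121.
\bibitem{MMS20} D.~Mar\'in, J.-F.~Mattei, \'E.~Salem, \emph{Topological moduli space for germs of holomorphic foliations}, Int. Math. Res. Not. (2020); arXiv:1705.05258.
\bibitem{MMS24} D.~Mar\'in, J.-F.~Mattei, \'E.~Salem, \emph{Topology of singular foliation germs in $\C^2$}, in Handbook of Geometry and Topology of Singularities V, Springer, 2024, 167--216.
\bibitem{MaMo} J.-F.~Mattei, R.~Moussu, \emph{Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ec. Norm. Sup\'er. 13 (1980), 469--523.
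\bibitem{Nak} I.~Nakai, \emph{Separatrices for non solvable dynamics on $\C,0$}, Ann. Inst. Fourier 44 (1994), 569--599.
\bibitem{ORV08} L.~Ortiz-Bobadilla, E.~Rosales-Gonz\'alez, S.~Voronin, \emph{Extended holonomy and topological invariance of vanishing holonomy group}, J. Dyn. Control Syst. 14 (2008), 299--358.
\bibitem{ORV10} L.~Ortiz-Bobadilla, E.~Rosales-Gonz\'alez, S.~Voronin, \emph{On Camacho--Sad's theorem about the existence of a separatrix}, Internat. J. Math. 21 (2010), 1413--1420.
\bibitem{Reb} J.~Rebelo, \emph{On transverse rigidity for singular foliations in $(\C^2,0)$}, Ergodic Theory Dynam. Systems 31 (2011), 935--950.
\bibitem{R14} R.~Rosas, \emph{Constructing equivalences with some extensions to the divisor and topological invariance of projective holonomy}, Comment. Math. Helv. 89 (2014), 631--670.
\bibitem{R18} R.~Rosas, \emph{Nodal separators of holomorphic foliations}, Ann. Inst. Fourier 68 (2018); arXiv:1706.00671.
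\bibitem{Ser} J.-P.~Serre, \emph{Trees}, Springer, 1980.
\bibitem{Tey} L.~Teyssier, \emph{Germes de feuilletages pr\'esentables du plan complexe}, arXiv:1303.2866.
\end{thebibliography}
\end{document}
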